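# Hidden Blocks and the Height of Piecewise-Linear Learned Indexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang determined the expected height of a recursive piecewise-linear index on $n$ random keys with tolerance $\varepsilon$. It is $\log n/\log C_\varepsilon+O(1)$ when segment endpoints are promoted, and doubly logarithmic when keys are promoted at a fixed rank stride. We give a simpler, self-contained proof of all four of their height laws, under the same hypotheses. For endpoint promotion, we hide a block of keys and count the places where this changes a segment. The count yields one contraction estimate that covers smooth and lattice gap laws together. For fixed strides, we trade the stride for a larger tolerance on the original array, after which monotonicity and elementary estimates suffice.

## 1 Introduction

A piecewise-linear learned index predicts the rank of each key to within $\varepsilon$ by a short list of line segments. The PGM-index [3] finds the segments greedily [4], promotes one key per segment, and repeats until one key is left. A lookup visits every layer, so its cost depends on the number $H$ of layers.

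Ferragina, Lillo and Vinciguerra [5] showed that a segment covers on the order of $\varepsilon^2$ random keys. Liu et al. [6] argued that $H=O(\log\log n)$. Chen and Zhang [1] refuted this for Endpoint Promotion (EP) and obtained doubly logarithmic height for Rank-Equispaced Promotion (RE). Table 1 lists their main result, which is Theorems 4.2, 4.4 and 4.5 of [1].

**Table 1.** Expected height, up to an additive constant.

| Rule | Independent gaps (Model G) | Lipschitz density (Model K) |
|---|---|---|
| EP | $\log n/\log C_\varepsilon$ | $\log n/\log C_\varepsilon$ |
| RE | $\log_2\frac{\log n}{\log\varepsilon}$ | $\log_2\frac{\log n}{\log\varepsilon}+\log_2^+\frac{\log n}{\log(\varepsilon/\delta)}$ |

The full proofs in [1] belong to a Lean library of 2,682 modules, which also covers other results. Our comparisons refer to the summaries printed in that paper. For EP, they use a weighted total variation contraction on smooth laws, a separate multi-step smoothing argument for general laws, and a coupling of windows across layers. For RE, they use a Brownian limit, concentration over all reachable strides, and oscillation bounds at all dyadic scales.

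Two questions lie behind this work: *why do successive EP layers converge geometrically at a fixed tolerance*, and *why is a data-dependent RE stride harmless?*

### 1.1 Contributions and Main Results

- **One contraction for EP (Sections 3 and 4.1).** Hiding $r$ consecutive keys changes a segment at about $r^{3/2}/\varepsilon$ positions. Once they are hidden, a change of gap law that preserves mean and variance is damped by $r^{-3/2}$. Every dyadic scale therefore costs about $1/\varepsilon$. Only one of the two laws being compared must be smooth, so lattice laws need no separate argument.
- **A one-layer transfer to densities (Appendix B).** A discrepancy in the first gap of a segment disappears with constant probability. This stops errors from accumulating across layers.
- **RE from one monotone function (Sections 4.2 and 4.3).** Both RE laws follow from the segment count of the base array as a function of tolerance. These sections use only the tail bound in Lemma 3.1(i) from the EP analysis.

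The layer map, the variance reset, the reference orbit, the two RE recurrences and the use of Landau's inequality are from [1]. The Brownian lifetime appears in [7], and its moments and the disjoint-triples tail argument are in [2]. We also borrow Lindeberg's replacement method [8], its localization near the boundary of a polytope [9], the contraction method [10], and Harris-type weighted distances [11]. We do not treat the other results of [1], such as the all-orders expansion of $C_\varepsilon$.

## 2 Preliminaries and Index Model

### 2.1 Greedy Segmentation and the Three-Point Test

Let $p_0<\dots<p_{n-1}$ be the keys and $\varepsilon\ge2$ an integer. An index set $I$ is *feasible* if some $a,b$ satisfy $|i-ap_i-b|\le\varepsilon$ for all $i\in I$. Write
$$\nabla_{ijk}x=x_j-\frac{(k-j)x_i+(j-i)x_k}{k-i}.$$
By Helly's theorem in the $(a,b)$-plane, $I$ is feasible exactly when all $i<j<k$ in $I$ satisfy
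$$\Bigl|\frac{p_j-p_i}{p_k-p_i}-\frac{j-i}{k-i}\Bigr|\le\frac{2\varepsilon}{k-i},\quad\text{that is,}\quad|\nabla_{ijk}p|\le2\varepsilon\,\frac{p_k-p_i}{k-i}.\tag{1}$$
The second form is a pair of linear inequalities in the keys. Similarly, the uniform distance on $I$ from a path $x$ to the affine functions is $D_I(x)=\frac12\max|\nabla_{ijk}x|$. We put $D_t=D_{[0,t]}$.

Greedy segmentation repeatedly removes the longest feasible prefix. Subsets of feasible sets are feasible, so it uses the fewest possible segments. Any $2\varepsilon+1$ consecutive keys are feasible, and rescaling the keys changes nothing.

### 2.2 Promotion Rules

Suppose layer $\ell$ has $N_\ell$ keys and $M_{\ell+1}$ segments, with $N_0=n$. **EP** promotes the first key of each segment. **RE** promotes every $d_\ell$-th key, where $d_\ell=\lfloor N_\ell/M_{\ell+1}\rfloor$, so $N_{\ell+1}=\lceil N_\ell/d_\ell\rceil$. In both cases $H=\min\{\ell\ge1:N_\ell=1\}$, and $H\le1+\log_2n$.

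### 2.3 Input Models

In **Model G**, the gaps between keys are i.i.d. and positive, with finite third moment and relative variance $v_0>0$. We scale their mean to one.

In **Model K**, the keys are $n$ sorted samples from a Lipschitz density $f$ on $[0,1]$ with $0<f_-\le f\le f_+$. Let $F$ be its distribution function. Fix $f_\pm$, constants $L_0,V_0>0$, and $0<a<b<1$. For $\delta\in[0,1]$, the class $\mathfrak F_\delta$ consists of those $f$ with $\operatorname{Lip}f\le\delta L_0$ and $|f(b)-f(a)|\ge\delta V_0$.

### 2.4 Notation and Cited Tools

The constants $K,c>0$ may change from line to line, and $\varepsilon$ is large. Put $L=\log^3\varepsilon$. We write $A\lesssim B$, or $A=\tilde O(B)$, for $|A|\le L^KB$. The symbol $\asymp$ hides only constants. A quantity is *negligible* if it is $O(\varepsilon^{-k})$ for every $k$, and *w.h.p.* means outside an event of negligible probability.

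Besides textbook probability, we use five results.

- **Sakhanenko [12].** Independent centered $\xi_1,\dots,\xi_N$ with $|\xi_i|\le b$ can be coupled to independent centered Gaussians of the same variances so that the largest difference $Z$ of partial sums satisfies $\mathbb Ee^{cZ/b}\le1+\sqrt N$.
- **Burkholder–Rosenthal [13].** For i.i.d. $h_i\ge0$, a stopping time $T$ and $p\ge2$, we have $\mathbb E(\sum_{i\le T}h_i)^p\le K_p\bigl(\mathbb ET\,\mathbb Eh^p+\mathbb ET^p(\mathbb Eh)^p\bigr)$.
- **Borell [14].** Gaussian measures are log-concave.
- **Lorden [15].** A renewal process with steps $R$ has on average at most $t/\mathbb ER+\mathbb ER^2/(\mathbb ER)^2$ points in $[0,t]$.
- **Dvoretzky–Kiefer–Wolfowitz (DKW) [16].** An empirical distribution function of $n$ samples is uniformly within $x$ of the true one, except with probability $2e^{-2nx^2}$.

Let $W$ be standard Brownian motion and $\Psi(z)=\mathbb P(D_1(W)\le z)$. Since $D_1$ is convex, $\Psi$ is log-concave. Also $\Psi(z)\ge\mathbb P(\sup_{[0,1]}|W|\le z)\ge ce^{-K/z^2}$. Hence $z\Psi'(z)\le2\log(1/\Psi(z/2))\le K(1+z^{-2})$ almost everywhere. For $v\asymp1$, $e\asymp\varepsilon$ and $t\lesssim\varepsilon^2$, it follows that
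$$\mathbb P(\sqrt v\,D_t(W)\le e)=\Psi(e/\sqrt{vt})\ \text{ is $\tilde O(1)$-Lipschitz in }\log v,\ \log e,\ \log t.\tag{2}$$
Let $\tau=\inf\{t:D_t(W)>1\}$, $\kappa=\mathbb E\tau$ and $\alpha=\operatorname{Var}\tau/\kappa^2>0$. The value $\kappa/\alpha\approx19.861$ is computed in [2], but our proofs do not use it.

## 3 Single-Layer Sensitivity

### 3.1 Variance Reset and Two Classes of Gap Laws

Let the gaps $g_1,g_2,\dots$ have a unit-mean law $\nu$ with variance $v=v(\nu)$. Set $p_0=0$ and $S_k=p_k-k$. Let $T$ be the index of the first rejected key, and let $G=p_T$.

Since $T$ is a stopping time, the promoted gaps are i.i.d. copies of $G$. Write $C(\nu)=\mathbb ET=\mathbb EG$, and let $\Phi\nu$ be the law of $G/C(\nu)$. If $(T',G')$ describes a fresh segment started at key $i$, then
$$T\le i+T',\qquad G\le p_i+G'.\tag{3}$$
We measure tails by $\theta_p(\nu)=\mathbb E[g^p;g>L]$ for $p\in\{3,5\}$.

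**Lemma 3.1 (Variance Reset).** *The following hold uniformly over unit-mean laws with variance bounded below and third moment bounded above.*

1. *(i) $\mathbb P(T>m)\le Ke^{-cm/\varepsilon^2}$, even if the independent gaps have different such laws.*
2. *(ii) As $\varepsilon\to\infty$, $vC(\nu)/\varepsilon^2\to\kappa$ and $v(\Phi\nu)\to\alpha$. The third moment of $\Phi\nu$ is eventually at most an absolute constant $K_1$.*
3. *(iii) $\theta_p(\Phi\nu)\le K(e^{-cL}+\varepsilon^{-4}\theta_p+\theta_p^p/L)$.*
4. *(iv) For $Y\ge cL\varepsilon^2$, $\mathbb E[T;G\ge Y]\le K(e^{-cL}+\varepsilon^2\theta_p)(\varepsilon^2/Y)^p$.*

Call a unit-mean law *light* if $v\ge\min(1,\alpha/2)$, its third moment is at most $K_1$, and $\theta_3\le\varepsilon^{-\log\varepsilon}$. A light law may be lattice. Call it *regular* if, in addition, $\theta_5\le\varepsilon^{-\log\varepsilon}$, it has a density at most $\varepsilon(1+x)^{-5}$, and
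$$|\hat\nu(\xi)|\le e^{-c_1\min(1,\xi^2)}.$$
Both classes are convex. Fix compactly supported unit-mean laws $\rho_-,\rho_+$ on $(0,\infty)$ with bounded densities and variances $\alpha/2$ and $2\alpha$. We take $K_1$ large and $c_1$ small enough that these laws and $\mathrm{Exp}(1)$ are regular.

**Lemma 3.2 (Invariant Classes).** *The map $\Phi$ preserves both classes. For any Model G law $\nu_0$, the law $\Phi^j\nu_0$ is light once $j\ge K\log\varepsilon$. If $\nu$ is regular, the density of $G/\varepsilon^2$ is $\tilde O(1)$, and for $y\ge cL$ it is at most a negligible multiple of $y^{-5}$.*

Lemmas 3.1–3.4 are proved in Appendix A.

### 3.2 Hiding a Block of Keys

How much does the law of $G$ move when $\nu$ moves? We use a weighted Kolmogorov distance. For a signed measure $\eta$ on $[0,\infty)$ of total mass zero, put
$$\|\eta\|=\sup_xw(x)\,|\eta((x,\infty))|,\qquad w(x)=\begin{cases}1,&x\le2L,\\ \varepsilon^{10}x^3,&x>2L.\end{cases}$$
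Two light laws are at distance at most one. If $\|\eta\|\le1$ and $b$ is a step function, then $|\int b\,d\eta|$ is at most the sum of the sizes of the jumps of $b$, with a jump at $x$ divided by $w(x)$.

Fix $Y$, and let $\phi=\mathbf 1\{G>Y\}$ indicate that the keys in $[0,Y]$ are feasible. Let $\phi_{l,r}\ge\phi$ be the same indicator with keys $l,\dots,l+r-1$ ignored. It depends on $g_l,\dots,g_{l+r}$ only through their sum.

Call a walk *tame* if $|S_k-S_i|\le L^3\sqrt{k-i}$ for $0\le i<k\le\varepsilon^3$. Let $\Pi_{l,r}$ be the event that some key sequence has $\phi_{l,r}\ne\phi$ and has a tame walk within $L^3\sqrt r$ of $S$ on $[0,\varepsilon^3]$. Put $\bar m=\lceil L\varepsilon^2\rceil$.

**Lemma 3.3 (Few Blocks Matter).** *Suppose the gaps are independent, with light laws of a common variance $v$. They can be coupled to $X=\sqrt v\,W$ so that, w.h.p., for all times in $[0,\varepsilon^3]$ and integers $i<k$ in that range,*
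$$|S_t-X_t|\le L^2,\quad|X_t-X_s|\le L\sqrt{1+|t-s|},\quad|S_k-S_i|\le3L^2\sqrt{k-i}.\tag{4}$$
*For $Y\le L^2\varepsilon^2$, the indicators $\phi$ and $\mathbf 1\{D_Y(X)\le\varepsilon\}$ differ with probability $\tilde O(1/\varepsilon)$. Moreover,*
$$\sum_{l\le\bar m}\mathbb P(\Pi_{l,r})\lesssim r^{3/2}/\varepsilon\qquad(r\ge1).$$
*The gap laws may differ from one term of this sum to the next.*

The exponent has a simple source. A block matters only if the segment is within about $\sqrt r$ of failing, which has probability about $\sqrt r/\varepsilon$. It must also be that close to the edge of the corridor, which happens at about $r$ positions.

**Lemma 3.4 (Hidden Blocks Smooth).** *Let $\nu$ be regular, $L^5\le r\le\varepsilon^2$ and $k\in\{1,2,3\}$. Suppose $\|\eta\|\le1$ and the moments of $\eta$ of order below $k$ vanish. For $b$ of total variation $V(b)$,*
$$\Bigl|\int b\,d(\eta*\nu^{*r})\Bigr|\lesssim r^{-k/2}\sup_{|s-r|\le L^2\sqrt r}|b(s)|+\varepsilon^{-10}V(b).$$

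These two lemmas give the central estimate.

**Proposition 3.5 (Sensitivity of One Layer).** *Let $\nu'$ be regular, $z\asymp\varepsilon^2$ and $y\ge0$.*

*(a) If $\nu$ is light and $v(\nu)=v(\nu')$, then*
$$|\mathbb P_\nu(G>yz)-\mathbb P_{\nu'}(G>yz)|\lesssim\varepsilon^{-1}\|\nu-\nu'\|/w(y).$$

*(b) If $\rho$ is regular and $\nu_t=(1-t)\nu'+t\rho$, then for $0\le t\le\frac12$,*
$$|\partial_t\mathbb P_{\nu_t}(G>yz)|\lesssim1/w(y),\qquad|\partial_tv(\Phi\nu_t)|\lesssim\varepsilon^{-1/4}.$$

**Proof.** Put $Y=yz$. Replacing one gap at a time writes the difference in (a) as
$$\Sigma=\sum_{l\ge1}\int\mathbb E[\phi\mid g_l=x]\,\eta(dx),$$
where $\eta=\nu-\nu'$, the gaps before $l$ have law $\nu$, and those after $l$ have law $\nu'$. The derivative in (b) is the same sum with $\eta=\rho-\nu'$ and all other gaps of law $\nu_t$. Lemma 3.1(i) justifies both identities.

In either case the later gaps have a regular law $\bar\nu$, and by linearity in $\eta$ we may assume $\|\eta\|\le1$. The moments of $\eta$ of order below $k$ vanish, with $k=3$ in (a) and $k=2$ in (b).

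*Counting jumps.* As a function of $g_l$, the indicator $\phi$ is constant unless $T\ge l$. In that case it is the sum of the indicators of $\{p_l>Y\}$ and of $\{p_m\le Y<p_{m+1},\,T>m\}$ for $m\ge l$. By (1), each is the indicator of an interval. Only $m<l+T'$ contribute, where $T'$ starts at key $l$. So $\phi$ has at most $3T'$ jumps, and the terms $l>\bar m$ are negligible. The same count gives $\phi_{l,r}$ expected variation $O(\varepsilon^2)$ as a function of the block sum.

*Large $y$.* Let $y>2L$. Jumps at $x>Y/2$ contribute at most $K\varepsilon^4/w(Y/2)\le K\varepsilon^{-2}/w(y)$. By (3), other jumps require $p_{l-1}\ge Y/4$ or $G'\ge Y/4$. Their contribution is at most
$$K\varepsilon^2\bigl(\mathbb E[T;G\ge Y/4]+\mathbb E[T';G'\ge Y/4]\bigr),$$
with each expectation taken for i.i.d. gaps. By Lemma 3.1(iv), this is a negligible multiple of $y^{-3}$. From now on we assume $Y\le L^2\varepsilon^2$, which covers $y\le2L$.

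*Telescoping.* Let $r_0=\lceil L^6\rceil$, and take $R\le\varepsilon^2$ of the form $2^ir_0$. Write
$$\phi=(\phi-\phi_{l,r_0})+\sum_{r=r_0,2r_0,\dots,R/2}(\phi_{l,r}-\phi_{l,2r})+\phi_{l,R}.$$
Sample $g_l$ from $\bar\nu$ to define $\Pi_{l,r}$.

On (4), the first difference has $\tilde O(1)$ jumps in $g_l\in(0,3L)$, because only $\tilde O(1)$ values of $m$ are relevant there. It vanishes on that range unless $\Pi_{l,r_0}$ occurs. Later jumps have weight at most $\varepsilon^{-10}$. The failure of (4) contributes negligibly, by Cauchy–Schwarz. Lemma 3.3 therefore bounds the total contribution of the first difference by $\tilde O(1/\varepsilon)$.

For a middle difference, let $b(s)$ be its expectation given $g_l+\dots+g_{l+r}=s$. Suppose $|s-r|\le L^2\sqrt r$, and replace these gaps by equal gaps with sum $s$. On (4), the new walk is tame and within $L^3\sqrt r$ of $S$. Since $\phi\le\phi_{l,r}\le\phi_{l,2r}$, we get $|b(s)|\le\mathbb P(\Pi_{l,2r})$ up to a negligible error. By Lemmas 3.3 and 3.4, scale $r$ contributes $\tilde O(r^{-k/2}\cdot r^{3/2}/\varepsilon)$.

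Writing $b_l(s)=\mathbb E[\phi_{l,R}\mid g_l+\dots+g_{l+R}=s]$, we have shown that
$$\Sigma=\sum_{l\le\bar m}\int b_l\,d(\eta*\bar\nu^{*R})+\tilde O\bigl(R^{(3-k)/2}/\varepsilon\bigr).\tag{5}$$
By Lemma 3.4, the remaining sum is $\tilde O(\varepsilon^2R^{-k/2})$. Taking $R\asymp\varepsilon^2$ proves (a) and the first bound in (b).

*The variance direction.* For the last bound, take $R\asymp\varepsilon^{3/2}$ in (5). Put $v=v(\nu_t)$, $\beta=\int x^2d\eta$, and
$$\sigma_1=(x-1)\nu_t,\qquad\sigma_2=((x-1)^2-v)\nu_t,\qquad Z_l=S_{l+R}-S_{l-1}.$$
Expanding $Z_l^2$ gives
$$\frac{\mathbb E[\phi_{l,R}(Z_l^2-(R+1)v)]}{R(R+1)}=\int b_l\,d(\sigma_1*\sigma_1*\nu_t^{*(R-1)})+\frac1R\int b_l\,d(\sigma_2*\nu_t^{*R}).$$
The measure $\sigma_2$ has mass zero. The measure $\eta*\nu_t-\frac\beta{2v^2}\sigma_1*\sigma_1$ has vanishing moments of orders $0,1,2$. Both have bounded norm, by the bound on $\theta_5$. By Lemma 3.4, the $l$-th term of (5) is $\beta/(2v^2)$ times the left side above, up to $\tilde O(R^{-3/2})$.

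W.h.p. $|Z_l|\lesssim\sqrt R$. Lemma 3.3 now permits three replacements in the sum over $l$:

- $\phi_{l,R}$ by $\phi$, at cost $\tilde O(\sqrt R/\varepsilon)$;
- $Z_l$ by the corresponding increment of $X$, at cost $\tilde O(\varepsilon^2R^{-3/2})$;
- $\phi$ by its Brownian counterpart, at cost $\tilde O(\varepsilon/R)$.

All the errors are $\tilde O(\varepsilon^{-1/4})$, so
$$\partial_t\mathbb P_{\nu_t}(G>Y)=\frac\beta{2v}\,\mathbb E\bigl[Q\,\mathbf 1\{\sqrt v\,D_Y(W)\le\varepsilon\}\bigr]+\tilde O(\varepsilon^{-1/4}),$$
$$Q=\sum_{l\le\bar m}\frac{(W_{l+R}-W_{l-1})^2-(R+1)}{R(R+1)}.$$
The variable $Q$ does not depend on $t$, and $|Q|\lesssim\varepsilon^{1/2}$ w.h.p. By (2), the derivative varies by $\tilde O(\varepsilon^{-1/4})$ over any $t$-interval of length $h=\varepsilon^{-3/4}$.

Integrating in $Y$ gives the same property for the derivatives of $m_i(t)=\mathbb E_{\nu_t}(G/\varepsilon^2)^i$, $i=1,2$. Lemma 3.3 and the tail bounds also give $m_i(t)=v^{-i}\mathbb E\tau^i+\tilde O(1/\varepsilon)$. The mean value theorem on $[t,t+h]$ then yields
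$$m_i'=\partial_t(v^{-i})\,\mathbb E\tau^i+\tilde O(\varepsilon^{-1/4}).$$
The main terms cancel in the derivative of $v(\Phi\nu_t)=m_2/m_1^2-1$. ∎

## 4 Recursive Height: Contraction and Monotonicity

### 4.1 Endpoint Promotion: Why the Layers Converge

A change in input variance may visibly move the output law, but it barely moves the output variance. This suggests giving the variance extra weight:
$$d(\nu,\nu')=\|\nu-\nu'\|+\sqrt\varepsilon\,|v(\nu)-v(\nu')|.$$

**Proposition 4.1 (Contraction).** *Let $\nu$ be light and $\nu'$ regular, both with variance within $\alpha/10$ of $\alpha$. Then*
$$d(\Phi\nu,\Phi\nu')\le\tfrac12d(\nu,\nu'),\qquad|\log C(\nu)-\log C(\nu')|\le d(\nu,\nu').$$

**Proof.** Write $d=d(\nu,\nu')$. Mix $\nu'$ with $\rho_-$ or $\rho_+$ to get a regular law $\nu_t$ with the variance of $\nu$. Then $t\le\frac12$, $t\le K\varepsilon^{-1/2}d$ and $\|\nu-\nu_t\|\le Kd$.

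Apply Proposition 3.5(a) between $\nu$ and $\nu_t$, and (b) between $\nu_t$ and $\nu'$. This gives
$$|\mathbb P_\nu(G>yz)-\mathbb P_{\nu'}(G>yz)|\lesssim\varepsilon^{-1/2}d/w(y).$$
Integration in $y$ gives $|C(\nu)-C(\nu')|\lesssim\varepsilon^{3/2}d$, which proves the second claim.

Take $z=C(\nu)$, and use the density bound of Lemma 3.2 to change $z$ to $C(\nu')$ in the second probability. We obtain $\|\Phi\nu-\Phi\nu'\|\lesssim\varepsilon^{-1/2}d$.

Finally, integrating (a) against $dy$ and $y\,dy$ and using (b) gives
$$|v(\Phi\nu)-v(\Phi\nu')|\lesssim\varepsilon^{-1}d+\varepsilon^{-1/4}t\lesssim\varepsilon^{-3/4}d.$$
Thus $d(\Phi\nu,\Phi\nu')\lesssim\varepsilon^{-1/4}d$. ∎

**Theorem 4.2 (Logarithmic Height under EP).** *For large $\varepsilon$, the limit $C_\varepsilon=\lim_jC(\Phi^j\mathrm{Exp}(1))$ exists, and $C_\varepsilon\sim(\kappa/\alpha)\varepsilon^2$. Under Model G or Model K, there are $\varepsilon_0,K$ depending only on the input law such that*
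$$\Bigl|\mathbb EH-\frac{\log n}{\log C_\varepsilon}\Bigr|\le K\qquad\text{for all }\varepsilon\ge\varepsilon_0,\ n\ge2.$$

**Proof.** The exponential orbit is regular, and its variances are $\alpha+o(1)$ after one step. Applying Proposition 4.1 to consecutive members shows that $C_\varepsilon$ exists. Lemma 3.1(ii) gives its asymptotics.

Under Model G, put $\nu_j=\Phi^j\nu_0$ and $\mu_j=\prod_{i<j}C(\nu_i)$. Each $|\log C(\nu_j)-\log C_\varepsilon|$ is bounded, by Lemma 3.1(ii). From some $j_0\le K\log\varepsilon$ onward, $\nu_j$ is light. Comparison with the exponential orbit then bounds these terms by $K\sqrt\varepsilon\,2^{j_0-j}$. Summing the smaller of the two bounds gives
$$|\log\mu_j-j\log C_\varepsilon|\le K\log\varepsilon\qquad(j\ge0).\tag{6}$$
Hence the first $J$ with $\mu_J\ge n$ satisfies $J=\log n/\log C_\varepsilon+O(1)$.

Extend the keys to an infinite sequence. The base ranks of the level-$j$ keys form a renewal process, whose first step we call $R_j$. Wald's identities give $\mathbb ER_j=\mu_j$ and $\mathbb E(p_{R_j}-R_j)^2=v_0\mu_j$. Since $v(\nu_j)$ is bounded, $\mathbb ER_j^2\le K\mu_j^2$.

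Lorden's bound gives $\mathbb EN_J\le K$, and therefore $\mathbb EH\le J+\mathbb EN_J\le J+K$. Conversely, $\mathbb P(H\le j)=\mathbb P(R_j\ge n)\le\mu_j/n$, and these bounds sum to at most $2$ over $j<J$. Thus $\mathbb EH\ge J-2$.

Appendix B transfers the result to Model K. ∎

### 4.2 Rank-Equispaced Promotion: A Stride Is a Tolerance

RE layer $\ell$ consists of every $\Delta_\ell$-th base key, where $\Delta_\ell=d_0\cdots d_{\ell-1}$. While $N_\ell\ge2$, we have $n/N_\ell\le\Delta_\ell\le2n/N_\ell$.

Why need we not condition on this random stride? Let $\mathcal M(E)$ be the segment count of the *base* array at tolerance $E$. This one nonincreasing function controls every layer.

**Lemma 4.3 (Stride–Tolerance Bracket).** *On any key array,*
$$\tfrac12\mathcal M(2\varepsilon\Delta_\ell)\le N_{\ell+1}\le2\mathcal M(\varepsilon\Delta_\ell),$$
*and $N_{\ell+1}=1$ if $\mathcal M(\varepsilon\Delta_\ell)=1$.*

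**Proof.** By definition, $M_{\ell+1}\le N_{\ell+1}\le2M_{\ell+1}$, and $N_{\ell+1}=1$ if $M_{\ell+1}=1$. Restricting a base segment to layer $\ell$ and dividing ranks by $\Delta_\ell$ shows $M_{\ell+1}\le\mathcal M(\varepsilon\Delta_\ell)$.

Conversely, multiply the line of a layer-$\ell$ segment by $\Delta_\ell$. It fits all base keys between that segment's endpoints to within $(\varepsilon+1)\Delta_\ell$. Fewer than $\Delta_\ell$ keys are left over after each segment, and they form one more feasible block. ∎

Put $\lambda=\log^3n$. Under Model G, with probability $1-O(\log^{-2}n)$, the following hold for all $E$ above a constant:
$$\begin{aligned}\mathcal M(E)&\le K(n/E^2+\lambda),\\ \mathcal M(E)&\ge cn/E^2&&\text{if }n/E^2\ge\lambda,\\ \mathcal M(E)&=1&&\text{if }n/E^2\le1/\lambda.\end{aligned}\tag{7}$$

To see this, note that Kolmogorov's inequality gives $\mathbb P(T\le m)\le v_0m/E^2$ at tolerance $E$. This proves the last line. Together with Lemma 3.1(i), it shows that segment lengths have mean $\asymp E^2$ and second moment $O(E^4)$. By Chebyshev's inequality, a sum of at least $c\lambda$ lengths is within a factor two of its mean, except with probability $K/\lambda$. Apply this at the $O(\log n)$ powers of two up to $n$, and use monotonicity between them.

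**Theorem 4.4 (RE Height under Model G).** *Let $n,\varepsilon\to\infty$ with $\log\varepsilon=o(\log n)$, and set*
$$y_n=\log_2\Bigl(1+\frac{\log n}{\log(\kappa\varepsilon^2/v_0)}\Bigr),\qquad w_n=K\Bigl(\frac1{\log\varepsilon}+\frac{\log\log n}{\log n}\Bigr).$$
*With probability $1-O(\log^{-2}n)$, we have $y_n-w_n\le H\le y_n+1+w_n$. On this event $H=\lceil y_n\rceil$ whenever $y_n$ is farther than $w_n$ from the integers. Moreover,*
$$\mathbb EH-y_n\in[0,1]+o(1),\qquad\mathbb EH-\log_2\frac{\log n}{\log\varepsilon}\in[-1,0]+o(1).$$

**Proof.** Work on (7), and put $u_i=N_i^2/(\varepsilon^2n)$. By Lemma 4.3, $N_{i+1}\asymp u_i$ while $u_i\ge K\lambda$. Let $\ell$ be the first index at which this condition fails. Squaring repeatedly gives
$$\log(\varepsilon^2n/u_i)=2^{i+1}(2\log\varepsilon+O(1))\qquad(i\le\ell).\tag{8}$$
In this range, $i+1<y_n-w_n$ forces $u_i\ge K\lambda$, and $i+1>y_n+w_n$ forces $u_i\le c/\lambda$. Hence $H\ge\ell+1\ge y_n-w_n$ and $\ell\le y_n+w_n$.

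If $u_\ell\le c/\lambda$, then $H=\ell+1$. Otherwise $\ell+1\le y_n+w_n$ and $N_{\ell+1}\le K\lambda$, so the last line of (7) gives $H\le\ell+2$. Either way $H\le y_n+1+w_n$.

The exceptional event contributes $O(1/\log n)$ to $\mathbb EH$. Finally, $y_n=\log_2(\log n/\log\varepsilon)-1+o(1)$. ∎

### 4.3 Curvature and the Two-Phase Law

The same bracket handles a nonuniform density, once we know how curvature affects $\mathcal M$.

**Theorem 4.5 (Two-Phase RE Height).** *As $n,\varepsilon\to\infty$ with $\log\varepsilon=o(\log n)$, uniformly over $\delta\in[0,1]$ and $f\in\mathfrak F_\delta$,*
$$\mathbb EH=\log_2\frac{\log n}{\log\varepsilon}+\log_2^+\frac{\log n}{\log(\varepsilon/\delta)}+O(1).$$
*The second term is zero at $\delta=0$, and the constant depends only on the class parameters.*

In particular, the second term vanishes for $\delta\le\varepsilon/n$. It equals the first term up to $O(1)$ for any fixed nonconstant density.

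**Proof.** Let $\mathcal M_U$ be the segment count of the uniform keys $F(p_i)$. Up to scale their gaps are exponential, so $\mathcal M_U$ satisfies (7). By DKW, we may also assume $\max_i|nF(p_i)-i|\le\sqrt n\log n$. The exceptional probability is $O(\log^{-2}n)$.

*Removing curvature.* Cut the array at multiples of $h$ in key and of $nh$ in rank. This makes at most $2\lfloor1/h\rfloor$ cuts. Within a piece, applying $F$ changes the key ratio in (1) by at most $K\delta h$, which is worth $K\delta nh^2$ in tolerance. With $h=c\sqrt{E/(\delta n)}$, we get
$$\mathcal M(2E)\le\mathcal M_U(E)+K\sqrt{\delta n/E},\qquad\mathcal M_U(2E)\le\mathcal M(E)+K\sqrt{\delta n/E}.\tag{9}$$

*Curvature costs segments.* Let $E\ge n^{2/3}$ and $e=E/n$. The segments and the spaces around them split $[0,1]$ into at most $2\mathcal M(E)+1$ intervals. On each one, $F$ is within $Ke$ of an affine function.

On such an interval $f$ oscillates by at most $K\sqrt{\delta e}$, by Landau's argument. If the length is at most $h=\sqrt{e/\delta}$, this is the Lipschitz bound. Otherwise, the average of $f$ over any subinterval of length $h$ is within $Ke/h$ of the affine slope, and within $\delta L_0h$ of each value of $f$ there.

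Since $f$ changes by at least $\delta V_0$, we conclude that
$$\mathcal M(E)\ge c\sqrt{\delta n/E}\qquad(E\ge n^{2/3}).\tag{10}$$

*The recursion.* Put $q=\varepsilon/\delta$, and let $s\ge2$ and $s'$ be consecutive layer sizes. Lemma 4.3, (7), (9), (10) and monotonicity give
$$\begin{aligned}s'&\asymp s^2/(\varepsilon^2n)&&\text{if }s\ge n^{0.9},\\ c\sqrt{\min(s,n^{1/3})/q}\le s'&\le K(s^2/n+\lambda+\sqrt s)&&\text{always},\\ s'=1\ \text{ or }\ s'&\asymp\sqrt{s/q}&&\text{if }s\le n^{1/3}.\end{aligned}$$
By (8), the size drops below $n^{0.9}$ after $\log_2(\log n/\log\varepsilon)+O(1)$ layers. Within three more layers it reaches its first value $s_0\le n^{1/3}$.

From there, $\log(qs)$ halves at each step, up to a bounded error, until the size becomes one. The last step occurs when $s\le Kq$, and it must occur once $s\le cq$. This takes $\log_2^+(\log s_0/\log q)+O(1)$ layers.

If $q\le n^{1/6}$, then $s_0\ge cn^{1/12}$, which gives the stated second term. If $q>n^{1/6}$, both expressions are bounded. ∎

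## 5 Conclusion

Under EP, the number of influential blocks and the smoothing within a block balance at every scale, leaving a contraction. Under RE, a stride acts as a tolerance, so one monotone function determines the height. The contraction factor $\tilde O(\varepsilon^{-1/4})$ is probably not sharp. It would be useful to know whether the layer map also contracts at the small tolerances used in practice.

## Appendix A. Single-Layer Proofs

We first compare feasibility with $D_I$. Suppose $|S_k-S_i|\le\varepsilon/2$ for $k-i\le m_0$, and $|S_k-S_i|\le\gamma(k-i)$ for $k-i>m_0$. A triple of span at most $m_0$ passes (1). This is automatic for spans up to $2\varepsilon$, and for the other short spans the right side of its second form is at least $3\varepsilon/2$. For longer triples, that right side lies in $2\varepsilon[1-\gamma,1+\gamma]$. Hence
$$D_I(S)\le(1+\gamma)\varepsilon\ \text{ for feasible }I,\qquad|\nabla_{ijk}S|>2(1-\gamma)\varepsilon\ \text{ for failing triples}.\tag{11}$$
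For tame walks we may take $m_0=\varepsilon^2/(4L^6)$ and $\gamma\varepsilon=2L^6$. Tameness also gives $|\nabla_{ijk}S|\le2L^3\sqrt{\min(j-i,k-j)}$, so a failing triple has
$$j-i\gtrsim\varepsilon^2,\qquad k-j\gtrsim\varepsilon^2.\tag{12}$$

### A.1 Proof of Lemma 3.1

By the central limit theorem, the triple $(i,i+\varepsilon^2,i+2\varepsilon^2)$ fails (1) with probability at least $c$. Triples using disjoint gaps are independent, which proves (i).

Donsker's theorem applies along any sequence of laws in the class. Use (11) with $\gamma=\varepsilon^{-1/2}$ and $m_0$ an arbitrarily small multiple of $\varepsilon^2$. Since $\Psi$ is continuous, $vT/\varepsilon^2\Rightarrow\tau$. All moments converge by (i). Wald's identity gives $\mathbb E(G-T)^2=v\,\mathbb ET$, and Burkholder–Rosenthal gives $\mathbb EG^3\le K_3(\mathbb ET\,\mathbb Eg^3+\mathbb ET^3)$. This proves (ii).

Split $G=G_1+G_2$, where $G_2$ sums the terms $h_i=g_i\mathbf 1\{g_i>L\}$. Hoeffding's inequality gives
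$$\mathbb P(G_1>2m)\le\mathbb P(T>m)+e^{-2m/L^2}\le Ke^{-cm/\varepsilon^2}.$$
Burkholder–Rosenthal gives $\mathbb EG_2^p\le K(\varepsilon^2\theta_p+\varepsilon^{2p}\theta_p^p/L)$. Since $G\le2\max(G_1,G_2)$, (iii) follows.

By (3),
$$\mathbb E[TG_2^p]\le\mathbb E\Bigl[T^p\sum_{i\le T}h_i^p\Bigr]\le\theta_p\sum_i\mathbb P(T\ge i)\,\mathbb E(i+T')^p\le K\varepsilon^{2p+2}\theta_p.$$
Markov's inequality for $G_2$ and Cauchy–Schwarz for $G_1$ now give (iv). ∎

### A.2 Proof of Lemma 3.3

Truncate the gaps at $L$. W.h.p. this changes none of the first $\varepsilon^3$ gaps, and it changes their means and variances negligibly. Sakhanenko's theorem and Gaussian tail bounds give (4), with $S$ interpolated linearly.

If $Y\le\varepsilon^2/L^K$ for a large $K$, every tame key set in $[0,Y]$ is feasible and $D_Y(X)\le\varepsilon$ on (4). So assume $Y\gtrsim\varepsilon^2$. The last key below $Y$ then has its index between two fixed numbers $Y_\pm=Y\pm\tilde O(\varepsilon)$. By (2), for $1\le u\le\varepsilon/2$ the event
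$$\mathcal C_u=\{D_{Y_-}(X)\le\varepsilon+u,\ D_{Y_+}(X)\ge\varepsilon-u\}$$
has probability
$$\mathbb P(D_{Y_-}(X)\le\varepsilon+u)-\mathbb P(D_{Y_+}(X)<\varepsilon-u)\lesssim u/\varepsilon.$$
By (4) and (11), the two indicators in the lemma agree outside $\mathcal C_u$ for some $u\lesssim1$.

For the sum, we may assume $r\le\varepsilon^2/L^K$ for a large $K$, since otherwise the trivial bound $\bar m$ suffices. Below, $u$ denotes a large enough quantity of size $\tilde O(\sqrt r)$.

Let $m$ be the last integer up to $\varepsilon^3$ with $m+X_m\le Y+2L^3\sqrt r$. We may take $Y_-\le m\le Y_+$ on (4). Let $A$ be a best affine approximation to $X$ on $[0,m]$. Both $m$ and $A$ depend only on $X$, and $A$ has slope $\tilde O(1/\varepsilon)$.

Suppose (4) and $\Pi_{l,r}$ hold, with witness $S'$. Then $|S'-X|\le2L^3\sqrt r$. The last witness key below $Y$ has index in $[m-u,m]$.

The visible keys are feasible, so by (11) a line fits $S'$ on them to within $\varepsilon+\tilde O(1)$. This line has slope $\tilde O(1/\varepsilon)$, and every index in $[0,m]$ is within $\tilde O(r)$ of a visible one. By tameness, $D_m(X)\le\varepsilon+u$.

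Some failing triple contains a hidden index, and it has $|\nabla(X-A)|\ge2\varepsilon-u$. Thus $\mathcal C_u$ occurs. By (12), all three coefficients in $\nabla$ have size $\gtrsim1$. So each member of the triple has $|X-A|\ge\varepsilon-\tilde O(u)$. Moving from the hidden member to $l$ and enlarging $u$, we get
$$l\le m,\qquad|X_l-A(l)|\ge D_m(X)-u.\tag{13}$$

It remains to show that w.h.p. only $\tilde O(u^2)$ integers satisfy (13). Fix a line with slope at most $1/u$ in absolute value. Whenever $X$ is within $3u$ below it, $X$ is above it $\lceil u^2\rceil$ time units later with conditional probability at least $c$. So the chance of more than $2L\lceil u^2\rceil$ such integer times before the first crossing is at most $e^{-cL}$.

Take a union bound over the polynomially many such lines with coefficients in $\varepsilon^{-3}\mathbb Z$ and intercept at most $\varepsilon^2$ in absolute value. One of them lies above $A+D_m(X)$ and within $2$ of it on $[0,m]$. The lower edge is symmetric, so the count follows.

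The law of $X$ is the same for all $l$. Hence the sum is $\tilde O(u^2)\,\mathbb P(\mathcal C_u)\lesssim r^{3/2}/\varepsilon$. ∎

### A.3 Proof of Lemma 3.4

Let $J(x)=\eta((x,\infty))$, and let $q$ be the density of $\nu^{*r}$. The integral equals $\int(J*q)\,db$. Replacing $J$ by $J_1=J\mathbf 1_{[0,2L]}$ costs at most $\varepsilon^{-10}V(b)$.

The moment conditions give $|\hat J_1(\xi)|\lesssim|\xi|^{k-1}+\varepsilon^{-10}$ for $|\xi|\le1$, and always $|\hat J_1|\le2L$. By Plancherel's identity,
$$\int_{|\xi|>1}|\hat\nu|^r\le2\pi\varepsilon\,e^{-c_1(r-2)}.\tag{14}$$
So $J_1*q$ is negligibly close, uniformly, to the inverse Fourier integral $U$ over $|\xi|\le1$. This function satisfies
$$|U'|\lesssim\int|\xi|\,(|\xi|^{k-1}+\varepsilon^{-10})\,e^{-c_1r\xi^2}d\xi\lesssim r^{-(k+1)/2}.$$
For $|s-r|\ge L^2\sqrt r$, we have $|J_1*q(s)|\le\mathbb P(s-2L\le p_r\le s)$. This is negligible by truncation and Hoeffding's inequality. On the remaining window, integrate $\int U\,db$ by parts. The boundary terms are negligible multiples of $\sup_{|s-r|\le L^2\sqrt r}|b(s)|$, and the window has length $\tilde O(\sqrt r)$. ∎

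### A.4 Proof of Lemma 3.2

We need one fact about where a segment starts.

**Lemma A.1 (Forgetting the Start).** *There is an event $\mathcal Z$ on the first $3\varepsilon^2$ gaps, of probability at least an absolute $c_0>0$ under every light law, with the following property. On $\mathcal Z$, prepending at most $\varepsilon^2$ keys with $|S_i|\le\varepsilon/2$ does not change the first rejected key.*

**Proof.** Let $\mathcal Z$ say that $S/\varepsilon$ stays within $0.01$ of the polygon with values $0,0.98,-0.98,0.98$ at times $0,\varepsilon^2,2\varepsilon^2,3\varepsilon^2$. Donsker's theorem and the full support of Wiener measure give $c_0$.

On $\mathcal Z$, the keys up to index $3\varepsilon^2$ are feasible. Any line fitting them can be written as $|S_i-A(i)|\le(1+A')\varepsilon$, where $A$ is affine with slope $A'=O(1/\varepsilon)$. Hence $A(\varepsilon^2),A(3\varepsilon^2)\ge-0.04\varepsilon$ and $A(2\varepsilon^2)\le0.04\varepsilon$. These inequalities force $|A|\le0.44\varepsilon$ on $[-\varepsilon^2,0]$. So every such line also fits the prepended keys. ∎

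*Moments.* Lemma 3.1(ii) and (iii) preserve all the moment conditions. Starting from $\nu_0$, the quantity $\theta_3$ is bounded after one step. It then halves at each step until it is below $\varepsilon^{-2}$. After that it shrinks by a factor $K\varepsilon^{-4}$ per step until it is below $\varepsilon^{-\log\varepsilon}$. This takes $O(\log\varepsilon)$ steps.

*Characteristic function.* Choose $k=\lfloor c\varepsilon^2\rfloor$, with $c$ absolute, so that $\mathbb P(\max_{i\le k}|S_i|>\varepsilon/4)\le1/8$. Let $N$ be independent and uniform on $\{1,\dots,k\}$.

We have $|1-\hat\nu(\xi)|\ge|\xi|/2$ on a fixed neighborhood of zero. Outside it, $|1-\hat\nu|$ is at least a constant depending on $c_1$. So for large $\varepsilon$ and $|\xi|\ge16/k$,
$$|\mathbb Ee^{i\xi p_N}|\le\frac2{k|1-\hat\nu(\xi)|}\le\frac14.$$
Apply Lemma A.1 at key $N$. If $\mathcal Z$ occurs there and $\max_{i\le N}|S_i|\le\varepsilon/4$, then $G=p_N+G'$. The pair $(\mathcal Z,G')$ is independent of the earlier gaps and of $N$. Therefore
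$$|\mathbb Ee^{i\xi G}|\le1-\mathbb P(\mathcal Z)+\mathbb P(\mathcal Z)\bigl(\tfrac14+\tfrac28\bigr)\le1-c_0/2.$$
Thus $\varphi=\widehat{\Phi\nu}$ satisfies $|\varphi|\le1-c_0/2$ outside an absolute bounded interval. The standard inequality $1-|\varphi(2\xi)|^2\le4(1-|\varphi(\xi)|^2)$ gives the required bound inside it. The resulting constant does not depend on $c_1$, so we may choose $c_1$ below it.

*Density.* Now let $k=\lceil L\rceil$. By (14), a sum of $k$ gaps has density at most $K$. Fix $Y$ and $B>0$. Let $\mathcal E_m$ be the event that some choice of the first $k$ gaps, with sum at most $B$, gives $T=m$ and $G\in[Y,Y+1]$. It depends only on the later gaps.

Integrate out the first $k$ gaps on $\{p_k\le B\}$. On the complement, integrate out the next $k$ gaps, retaining only the feasibility of keys $2k,\dots,m-1$. Since $T>2k$, the density of $G$ near $Y$ is at most
$$K\sum_m\mathbb P(\mathcal E_m)+K\,\mathbb P(p_k>B)\,\mathbb ET.$$
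For $Y\ge cL\varepsilon^2$, take $B=Y/2$. By (3), the sum is at most $\mathbb E[T;G\ge Y/2]$. Lemma 3.1(iv) and the bound on $\theta_5$ give the tail estimate.

For general $Y$, take $B=kL$. The last term and the terms $m>\bar m$ are negligible. On (4), the witness for $\mathcal E_m$ is tame and within $\tilde O(1)$ of $X$. Its keys before $m$ are feasible, and some triple ending at $m$ fails. By (11) and (12), there is a fixed $u\lesssim1$ such that $|m+X_m-Y|\le u$ and the following event $\mathcal A_m$ occurs:
$$D_m(X)\le\varepsilon+u,\quad\text{and some }i<j<m\text{ have }\ |\nabla_{ijm}X|\ge2\varepsilon-u,\ \ j-i\ge\max(m,\varepsilon^2)/u.$$
This event depends only on the Brownian bridge on $[0,m]$, so it is independent of $X_m$. By (4), $\sum_{m\le\bar m}\mathbb P(|m+X_m-Y|\le u)\lesssim1$. It therefore suffices to show $\mathbb P(\mathcal A_m)\lesssim\varepsilon^{-2}$.

Put $t=100u^4$. Extend the chord of $X$ through $i$ and $m$ to time $m+t$. W.h.p. its slope is $\tilde O(1/\varepsilon)$. With conditional probability at least $c$, the value $X_{m+t}$ lies at least $10u^2$ from the chord, on the side opposite to $X_j$. Then $|\nabla_{i,j,m+t}X|\ge2\varepsilon+4u$, so
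$$D_m(X)\le\varepsilon+u<D_{m+t}(X).$$
By (2), this has probability $\tilde O(t/m)=\tilde O(\varepsilon^{-2})$. The two density bounds also show that $\Phi\nu$ has density at most $\varepsilon(1+x)^{-5}$. ∎

## Appendix B. Endpoint Promotion under Model K

Take a unit-rate Poisson process on $[0,\infty)$. Map a point $x$ to the key $\chi(x)=F^{-1}(x/n)$, extended affinely beyond $n$ with matching slope. Then $\log\chi'$ is $K/n$-Lipschitz. Conditioning on exactly $n$ points in $[0,n]$ gives Model K. We first work without this conditioning.

Let $\nu_\ell$ be the exponential orbit, $C_\ell=C(\nu_\ell)$, and $\mu_\ell=\prod_{i<\ell}C_i$. All lower layers restart at a level-$\ell$ point, so the level-$\ell$ points form a Markov chain. Let $\rho_{\ell,x}$ be the law of its step from $x$, divided by $\mu_\ell$. Put
$$a_\ell=\sup_xd_{TV}(\rho_{\ell,x},\nu_\ell),\qquad b_\ell=\sup_x\int s\,|\rho_{\ell,x}-\nu_\ell|(ds),\qquad\pi_\ell=\varepsilon^{14}\mu_\ell/n.$$
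We have $a_0=b_0=0$.

**Lemma B.1 (Errors Do Not Accumulate).** *If $a_\ell,b_\ell,\pi_\ell\le\varepsilon^{-3}$, then*
$$a_{\ell+1}\le(C_\ell-c)a_\ell+b_\ell/L+\pi_\ell,\qquad b_{\ell+1}\le K\varepsilon^2a_\ell+b_\ell+K\pi_\ell.$$

**Proof.** We drop the subscript $\ell$. Run a segment of the chain beside a segment of i.i.d. $\nu_\ell$-gaps. Couple each step maximally until two gaps differ, or until the tests (1) with and without $\chi$ disagree.

*Test disagreements.* A triple passes when $\log\frac{p_k-p_j}{p_j-p_i}$ lies in a fixed interval. Applying $\chi$ moves this logarithm by at most $\beta p_k$, where $\beta=K\mu_\ell/n$.

Condition on the gaps before $g_k$. The values $g_k\in[s,s+1]$ causing a disagreement on this triple have total length at most $K\beta(p_{k-1}+s+1)^2$. Use the density bound for $\nu_\ell$, and sum over $s$ and over $i<j<k\le T$. The probability of a disagreement, even weighted by $1+p_k$, is at most
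$$K\varepsilon\beta\,\mathbb E[T^3(1+G)^3]\le\pi.$$
The last inequality uses Hölder's inequality and $\mathbb EG^5\le K\varepsilon^{10}$. The same bound holds given any first gap at most $L$.

*The bound on $b_{\ell+1}$.* The coupling fails with probability at most $C_\ell a+\pi=o(1)$. So from any start, a chain segment ends within $K\varepsilon^2$ steps with probability at least $1/2$. By (3), its expected number of steps is $O(\varepsilon^2)$. Each step has conditional mean at most $2$, so its expected length is also $O(\varepsilon^2)$.

Apply (3) at the first discrepancy. The expected sum of the two segment lengths, on the event of a discrepancy, is at most
$$\sum_k\mathbb E\bigl[a(2p_{k-1}+K\varepsilon^2)+b;\ T\ge k\bigr]+K\varepsilon^2\pi\le K\varepsilon^4a+C_\ell b+K\varepsilon^2\pi.$$
Dividing by $C_\ell$ gives the second claim.

*The bound on $a_{\ell+1}$.* A first gap discrepancy at some step $k\ge2$ has probability at most $(C_\ell-1)a$. The first gaps differ with probability at most $a$. They differ while one exceeds $L$ with probability at most $b/L$.

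Suppose instead that they differ and both are at most $L$. At cost $o(1)$, continue the chain with i.i.d. gaps and the undistorted test. By Fourier inversion and (14), shifting the density of $\nu_\ell^{*\varepsilon}$ by at most $L$ changes it by $\tilde O(1/\varepsilon)$. All but negligible mass lies in a window of length $\tilde O(\sqrt\varepsilon)$.

We can therefore couple the next $\varepsilon$ gaps so that both sequences reach the same point with probability $1-o(1)$. Both walks have oscillation at most $\varepsilon/2$ up to that point, with probability $1-o(1)$. Use identical gaps afterwards. By Lemma A.1, the segments end at the same point with probability at least $c_0/2$.

Thus the first step costs only $(1-c_0/2)a+b/L$, which proves the first claim. ∎

Set $e_\ell=a_\ell+c_2\varepsilon^{-2}b_\ell$, with $c_2$ a small constant. Since $C_\ell\asymp\varepsilon^2$ and $L\to\infty$, the lemma gives
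$$e_{\ell+1}\le(C_\ell-c/2)e_\ell+2\pi_\ell.$$
Let $J$ be the last level with $\mu_J\le n\varepsilon^{-21}$. If there is none, then $n<\varepsilon^{21}$ and the theorem is immediate, because each layer shrinks by a factor $2\varepsilon$, up to rounding.

Induction gives $e_\ell\le\varepsilon^{15}\mu_\ell/n$ for all $\ell\le J$, and this bound maintains the hypotheses of the lemma. By (6), $J=\log n/\log C_\varepsilon+O(1)$.

For $\ell\le J$, a level-$\ell$ step therefore has mean at most $2\mu_\ell$. It exceeds $\mu_\ell/2$ with probability at least $c$, by the Paley–Zygmund inequality for $\nu_\ell$. Consequently the number of level-$\ell$ points in an interval of length $t\mu_\ell$, with $t\ge1$, has second moment at most $Kt^2$.

Now condition on $n$ points in $[0,n]$, and write $\mathbb P_n,\mathbb E_n$ for the result. On the configuration in $[0,n-u]$, the likelihood ratio is at most
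$$\frac{\max_k\mathbb P(\mathrm{Poi}(u)=k)}{\mathbb P(\mathrm{Poi}(n)=n)}\le K\sqrt{n/u}.$$

**Lower bound.** If $H\le\ell$, then $[0,n/2]$ contains no second level-$\ell$ point. Markov's inequality gives $\mathbb P_n(H\le\ell)\le K\mu_\ell/n$. Summing over $\ell\le J$ gives $\mathbb E_nH\ge J-K$.

**Upper bound.** Let $U_\ell$ count the level-$\ell$ points in $(n-\mu_\ell,n]$, and let $Z_\ell$ count those in $(n-\mu_{\ell+1},n-\mu_\ell]$. Then $\mathbb E_nU_0=1$, and deterministically
$$U_{\ell+1}\le1+\frac{U_\ell+Z_\ell}{2\varepsilon}.$$
The second moment and likelihood bounds give
$$\mathbb E_nZ_\ell\le K\varepsilon^2(n/\mu_\ell)^{1/4}\le\varepsilon^K(K\varepsilon^2)^{(J-\ell)/4}.$$
These terms are summable against $(2\varepsilon)^{-(J-\ell)}$, so $\mathbb E_nU_J\le\varepsilon^K$. The same two bounds show that $[0,n-\mu_J]$ contains at most $\varepsilon^K$ level-$J$ points on average. Hence $\mathbb E_nN_J\le\varepsilon^K$.

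Finally, $H\le J+1+\log N_J/\log(2\varepsilon)$, and Jensen's inequality gives $\mathbb E_nH\le J+K$. This completes the proof of Theorem 4.2. ∎
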